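\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\TV}{\operatorname{D}_{\mathrm{TV}}}
\newcommand{\Ham}{\operatorname{D}_{\mathrm{Ham}}}
\newcommand{\ind}{\mathbf 1}
\newcommand{\dint}{\,\mathrm d}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\cov}{Cov}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}

\title{A short proof of the minimax rates for\\ private signal detection in regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of \citet{hung2026} on minimax separation rates for differentially private signal detection in linear regression and generalised linear models (GLMs). A single test, with a single Laplace perturbation, attains the upper bound in every regime. Its analysis rests on a concentration bound that survives the deletion of a few records and, for GLMs with more than two response values, on a convexity inequality for the probabilities of three fixed intervals. The lower bounds for all models come from one application of Gebelein's inequality. The argument also strengthens the theorem: the exponent of the logarithmic gap between the bounds falls from $3$ to $1/2$, and the restriction to small alternatives for GLMs with more than two response values is removed.
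\end{abstract}

\section{Introduction}
Signal detection in regression asks whether $d$ covariates have any effect on a response. In terms of the coefficient vector $\beta\in\R^d$, the task is to test
\begin{equation*}
H_0:\beta=0\qquad\text{against}\qquad H_1:\|\beta\|_2\ge r,\quad\|\beta\|_0\le s
\end{equation*}
from $n$ observations. \citet{hung2026} found, up to logarithmic factors, the smallest $r$ at which this is possible under differential privacy (DP). The result covers linear regression with an unknown error law and generalised linear models (GLMs) with an unknown intercept. It reveals a dichotomy: the rate involves $d$ for linear and binary regression, but only $d\wedge n$ for GLMs whose response takes more than two values.

The original proof, which is the only one we know, combines three private tests. The first is a Lipschitz extension of a $U$-statistic, repeated over a grid of signal strengths. The second scans covariances over nets of sparse directions. The third estimates the intercept privately and then uses a truncated, orthogonalised second-order score. The lower bounds come from three constructions and use smooth cutoffs, likelihood expansions in $L_2$, Price's identity and the implicit function theorem. We show that the theorem can be proved without any of these devices.

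\subsection{Contributions}
We prove Theorem~3 of \citet{hung2026} in full, taking as given only the Laplace mechanism and textbook inequalities (see Appendix~\ref{app:aux}). There are three simplifications.
\begin{itemize}
\item Privacy enters the upper bound once. We write down a set of datasets that look null and add Laplace noise to the Hamming distance from that set. Because our dense statistic is an inner product between two halves of the sample, one union bound handles the dense and sparse regimes at all signal strengths.
\item The response-only part of the test counts the responses in three fixed intervals, and the intercept is never estimated. Convexity of the likelihood ratio shows that no intercept can reproduce the three probabilities generated by a non-zero $\beta$.
\item One calculation gives the lower bound for every model. Gebelein's inequality reduces the second moment of the likelihood ratio to two $\chi^2$-divergences between laws on the real line. Where the response marginals can be matched, we match them by choosing the null after the alternative, so there is no equation to solve.
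\end{itemize}
Two improvements come at no extra cost. The logarithmic factor $\ell^3$ in the theorem becomes $\ell^{1/2}$. Moreover, the rate for GLMs with more than two response values holds against unbounded alternatives. \citet{hung2026} proves that rate for $\|\beta\|_2\le r_0$ with $r_0$ small, and lifts the restriction for exponential regression by an invariance argument.

\subsection{Related work}
\noindent\textbf{Regression testing.} The non-private detection boundary for sparse linear regression is due to \citet{ingster2010}. From \citet{hung2026} we take the formulation, the transformation $X\tanh(Y)$ (our Lemma~\ref{lem:mean}, which we reprove), the use of a Gaussian design with a truncated proxy model, and the insight that the response marginal explains the dichotomy. For Gaussian single-index models, \citet{damian2024} take the product of the marginals as the null and expand the inner product of two likelihood ratios in Hermite polynomials. Our bound \eqref{eq:overlap} is a coarse form of their identity.

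\medskip
\noindent\textbf{Private and robust testing.} Adding noise to a Hamming distance goes back to \citet{dwork2009}, and Hamming distances underlie the reductions from privacy to robustness of \citet{hopkins2023} and \citet{asi2023}. The dense private rate for Gaussian mean testing was obtained by \citet{narayanan2022}, following \citet{canonne2020}. The closest antecedent of our dense argument is in \citet{canonne2023}, who describe a robust version of Narayanan's test through stability over large subsets and relate robust and private mean testing. The idea of controlling single rows and small blocks of the Gram matrix is Narayanan's. We apply it to a split-sample statistic \citep[e.g.][]{kimramdas2024}, which has no diagonal terms and needs no decoupling. On the lower-bound side, Proposition~\ref{prop:lower} is a $\chi^2$ version of the transport inequalities for private tests of \citet{kim2026} and \citet{hung2026}, proved by the exponential-moment route of \citet{bobkov1999}. Its two-point part, including the role of $\epsilon+\delta$, is in the spirit of \citet{acharya2018}.

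\medskip
\noindent\textbf{Mixtures of exponential families.} Convexity of the density ratio between a mixture and a member of an exponential family is the basis of the two-crossings theorem of \citet{shaked1980}. Lemma~\ref{lem:cells} is a quantitative form of that observation. The resulting scale $n^{-1/4}$ is familiar from \citet{chen1995}.

\subsection{Organisation and notation}
Section~\ref{sec:setup} states the theorem. Sections~\ref{sec:lower} and~\ref{sec:upper} present the lower and upper bounds, whose proofs are completed in Appendices~\ref{app:lower} and~\ref{app:upper}. Section~\ref{sec:discussion} comments on the scope of the argument.

We write $[n]:=\{1,\dots,n\}$ and $[x]_{-\kappa}^{\kappa}$ for the point of $[-\kappa,\kappa]$ nearest to $x$. The projection onto the coordinates in $S\subseteq[d]$ is $\Pi_S$. The sub-Gaussian norm $\|X\|_{\psi_2}$ is the least $c$ such that $\E\exp\{(u^\top X)^2/c^2\}\le2$ for all unit vectors $u$. Total variation distance, Hamming distance and $\chi^2$-divergence are denoted by $\TV$, $\Ham$ and $\chi^2(\cdot\|\cdot)$. Constants $c,C,C_0,\dots$, and those implicit in $\lesssim$ and $\gtrsim$, are positive. They depend only on the fixed quantities in the assumptions and in Theorem~\ref{thm:main}, and never on $n,d,s,\epsilon,\delta$ or the unknown parameters.

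\section{Problem setup and main results}\label{sec:setup}
The dataset $\mathcal D=\{(X_i,Y_i)\}_{i=1}^n$ consists of independent copies of a pair $(X,Y)\in\R^d\times\R$. All assumptions are those of \citet{hung2026}.

\begin{assumption}[Covariates]\label{ass:X}
For fixed $0<\underline\lambda\le\overline\lambda$ and $C_X\ge\sqrt{8\underline\lambda/3}$, the vector $X$ is centred, $\underline\lambda I_d\preceq\E[XX^\top]\preceq\overline\lambda I_d$ and $\|X\|_{\psi_2}\le C_X$.
\end{assumption}
In particular, $X\sim\mathcal N(0,\underline\lambda I_d)$ is allowed.

\subsection{Model classes}
\noindent\textbf{Linear regression.} The class $\mathcal P_{\mathrm{Lin}}$ contains the laws of $(X,X^\top\beta+\xi)$, where $X$ satisfies Assumption~\ref{ass:X} and $\xi$ is any error, independent of $X$, that satisfies the following.

\begin{assumption}[Errors]\label{ass:xi}
For fixed $M_\xi>0$ and $p_\xi\in(0,1)$, we have $\Prob(|\xi|\le M_\xi)\ge p_\xi$.
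\end{assumption}

\noindent\textbf{Generalised linear models.} Fix a non-degenerate natural exponential family $\mathcal F$ on $\R$, with open natural parameter space $\Theta$ and log-partition function $b$, and fix a map $\vartheta:\R\to\Theta$. Let $F_a$ be the law with density $h(y)\exp\{y\vartheta(a)-b(\vartheta(a))\}$. The class $\mathcal P_{\mathrm{GLM}}(\mathcal F)$ contains the laws under which $X$ satisfies Assumption~\ref{ass:X} and $Y\mid X\sim F_{\gamma+X^\top\beta}$ for some intercept $\gamma\in\Gamma$.

\begin{assumption}[Link]\label{ass:link}
The set $\Gamma$ is a compact interval of positive length. The map $\vartheta$ is monotone on $\R$. On some open interval containing $\Gamma$, it is $C^3$ and $|\vartheta'|$ is bounded away from zero.
\end{assumption}
We call the GLM \emph{two-point} if the common support of the laws $F_a$ has two elements, and \emph{multi-point} otherwise.

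\subsection{Preliminaries on differential privacy}
A randomised test $\phi\in\{0,1\}$ is $(\epsilon,\delta)$-DP if $\Prob(\phi=j\mid\mathcal D)\le e^\epsilon\,\Prob(\phi=j\mid\mathcal D')+\delta$ for $j\in\{0,1\}$ whenever $\Ham(\mathcal D,\mathcal D')\le1$. We use the Laplace mechanism \citep{dwork2006} in the following form. If replacing one record changes a statistic by at most one, then adding an independent $W\sim\operatorname{Lap}(1/\epsilon)$ and thresholding gives an $(\epsilon,0)$-DP test.

\subsection{Minimax separation rates}
Given a model class $\mathcal P$, let $\mathcal P_0$ be its members with $\beta=0$, and let $\mathcal P_1(s,r,R)$ be those with $\|\beta\|_0\le s$ and $r\le\|\beta\|_2\le R$. The separation radius $r^*(n,d,s,\epsilon,\delta,\mathcal P,R)$ is the infimum of the $r\in(0,R)$ for which some $(\epsilon,\delta)$-DP test satisfies
\begin{equation*}
\sup_{P\in\mathcal P_0}P^{\otimes n}(\phi=1)+\sup_{P\in\mathcal P_1(s,r,R)}P^{\otimes n}(\phi=0)\le\frac13 .
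\end{equation*}
Define the dense rate, the sparse rate and their minimum by
\begin{equation*}
\alpha_D:=\frac{D^{1/4}}{n^{1/2}}+\frac{D^{1/4}}{n^{3/4}\epsilon^{1/2}}+\frac1{n\epsilon},\qquad
\omega_s:=\sqrt{\frac sn}+\frac1{n\epsilon},\qquad
\varrho_{s,D}:=\min\{\alpha_D,\omega_s\},
\end{equation*}
and put $\ell:=1+\log\{(n+1)(d+1)(1+\epsilon^{-1})\}$. Note that $\ell>2$ and $\omega_1\le\varrho_{s,D}$.

\begin{theorem}\label{thm:main}
Fix $R\in(0,\infty]$ and $c_\delta>0$, and let $\mathcal P$ be $\mathcal P_{\mathrm{Lin}}$ or $\mathcal P_{\mathrm{GLM}}(\mathcal F)$. Set $D:=d\wedge n$ for a multi-point GLM and $D:=d$ otherwise. There is a constant $c_P>0$ such that, whenever $\epsilon>0$, $0\le\delta\le c_\delta\epsilon$, $s\in[d]$ and $\ell^{1/2}\varrho_{s,D}\le c_P$,
\begin{equation*}
\varrho_{s,D}\lesssim r^*(n,d,s,\epsilon,\delta,\mathcal P,R)\lesssim\ell^{1/2}\varrho_{s,D}.
\end{equation*}
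The upper bound is attained by an $(\epsilon,0)$-DP test that depends on neither $s$ nor $R$.
\end{theorem}

Theorem~3 of \citet{hung2026} has $\ell^3$ in place of $\ell^{1/2}$ in both the hypothesis and the conclusion. It takes $R$ to be a small constant for multi-point GLMs and $R=\infty$ otherwise. It is therefore contained in Theorem~\ref{thm:main}.

\section{Lower bounds}\label{sec:lower}
The only consequence of privacy that we need is that one record moves the rejection probability by at most $\epsilon+\delta$. This gives the following two bounds, proved in Appendix~\ref{app:general}.

\begin{proposition}\label{prop:lower}
Let $\phi$ be an $(\epsilon,\delta)$-DP test, let $P_0$ and $P_1$ be laws of one record, and let $Q$ be any law of the dataset. Then
\begin{align}
Q(\phi=1)-P_0^{\otimes n}(\phi=1)&\le\min\{1,\sqrt n(\epsilon+\delta)\}\sqrt{\tfrac12\log\{1+\chi^2(Q\|P_0^{\otimes n})\}},\label{eq:mixture}\\
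P_1^{\otimes n}(\phi=1)-P_0^{\otimes n}(\phi=1)&\le n(\epsilon+\delta)\TV(P_0,P_1).\label{eq:twopoint}
\end{align}
\end{proposition}

\subsection{Role of the nuisance parameter}
We use the same alternatives in all models, with $X\sim\mathcal N(0,\underline\lambda I_d)$. For a GLM, we translate the argument of $\vartheta$ so that $0$ is interior to $\Gamma$, and take intercept $0$. For linear regression, we take $\xi\sim\mathcal N(0,\sigma_0^2)$, with $\sigma_0$ so small that $\Prob(|\xi|\le M_\xi/2)\ge p_\xi$. We then set $F_a:=\mathcal N(a,\sigma_0^2)$, which is an exponential family with $\vartheta(a)=a/\sigma_0^2$. In each case $Y\mid X\sim F_{X^\top\beta}$.

Fix $r>0$. For a unit vector $u$, let $P_u$ be this joint law with $\beta=ru$. Let $Q_u$ be the same law with a clipped predictor:
\begin{equation*}
Y\mid X\sim F_T,\qquad T:=[rX^\top u]_{-\kappa}^{\kappa}.
\end{equation*}
The law of $T$ is symmetric and does not depend on $u$, so every $Q_u$ has the same response marginal $\bar F:=\E[F_T]$. The models differ only in how closely a null can imitate $\bar F$.

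\begin{lemma}\label{lem:null}
Let $\kappa>0$ be a sufficiently small constant. For every $r>0$ there is a response law $F^*$ such that $P_0:=\mathcal N(0,\underline\lambda I_d)\otimes F^*$ belongs to $\mathcal P_0$ and $\chi^2(Q_u\|P_0)\lesssim r^2$. Moreover, $\Delta:=\chi^2(\bar F\|F^*)$ satisfies $\Delta\lesssim r^4$ for a multi-point GLM and $\Delta=0$ otherwise.
\end{lemma}

The proof is in Appendix~\ref{app:null}. Now let $f_u:=\mathrm dQ_u/\mathrm dP_0$. For fixed $y$, the variables $f_u(X,y)$ and $f_{u'}(X,y)$ are obtained by applying one function to two identically distributed Gaussians with correlation $u^\top u'$. Their common mean is $(\mathrm d\bar F/\mathrm dF^*)(y)$, and their common variance is at most $\E_X\{f_u(X,y)-1\}^2$. Applying Gebelein's inequality (Lemma~\ref{lem:aux}(b)) and integrating over $y\sim F^*$ gives
\begin{equation}\label{eq:overlap}
\E_{P_0}[f_uf_{u'}]\le1+\Delta+|u^\top u'|\,\chi^2(Q_u\|P_0)\le\exp\big(\Delta+Cr^2|u^\top u'|\big).
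\end{equation}
The regression model plays no further part. In Appendix~\ref{app:lower-proof} we draw $u$ at random among sparse sign vectors and insert \eqref{eq:overlap} into Proposition~\ref{prop:lower}. The term $\Delta$ is what replaces $d$ by $d\wedge n$.

\section{Upper bounds}\label{sec:upper}
Set $k:=\lceil6/\epsilon\rceil$. We shall show that a typical alternative dataset cannot be made to look null by changing $k$ records. Since $k\le6n\omega_1\le6nc_P$, we may assume throughout that $n\ge12k$.

Following \citet{hung2026}, we measure the dependence between covariates and response through $Z:=X\tanh(Y)$ and its mean $\mu:=\E[Z]$.

\begin{lemma}\label{lem:mean}
There is a constant $\sigma$ such that, in every model, $\E\exp\{v^\top(Z-\mu)\}\le\exp(\sigma^2\|v\|_2^2/2)$ for all $v\in\R^d$. If $\beta=0$ then $\mu=0$. Otherwise, with $S:=\operatorname{supp}(\beta)$,
\begin{equation*}
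\|\mu\|_2\ge\|\Pi_S\mu\|_2\gtrsim\min\{\|\beta\|_2,1\}.
\end{equation*}
\end{lemma}

\subsection{Dense and sparse statistics}
Split the indices into $I:=[\lfloor n/2\rfloor]$ and $J:=[n]\setminus I$. For $A\subseteq[n]$, write
\begin{equation*}
Z_A:=\sum_{i\in A}X_i\tanh(Y_i),\qquad V_A:=Z_A-|A|\mu .
\end{equation*}
Without privacy, one could detect dense signals with $Z_I^\top Z_J$ and sparse signals with the norms $\|\Pi_SZ_I\|_2$. The next lemma bounds their fluctuations after any $k$ records have been deleted.

\begin{lemma}\label{lem:delete}
There is a constant $C_0$ such that, under every law in the model, the following holds with probability at least $0.95$. For every $K\subseteq[n]$ with $|K|\le k$ and every non-empty $S\subseteq[d]$, the sets $A:=I\setminus K$ and $B:=J\setminus K$ satisfy
\begin{gather*}
|V_A^\top V_B|\le C_0\ell n^2\alpha_d^2,\qquad
\|\Pi_SV_A\|_2\le C_0\ell^{1/2}n\omega_{|S|},\\
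|\mu^\top V_A|+|\mu^\top V_B|\le C_0\ell^{1/2}n\omega_1\|\mu\|_2 .
\end{gather*}
\end{lemma}

To see where $\alpha_d$ comes from, regard $V_I^\top V_J$ as the sum of the entries of an $I\times J$ matrix of inner products. Up to logarithms, the whole matrix contributes $n\sqrt d$, the deleted rows and columns contribute $k\sqrt{nd}$, and their intersection contributes a further $k^2$. These correspond to the three terms of $\alpha_d$.

\subsection{Response marginal}
For a multi-point GLM, pick three support points $t_1<t_2<t_3$ and let $g$ be one third of the smaller of their two spacings. The intervals
\begin{equation*}
\mathcal Y_1:=(-\infty,t_1+g],\qquad\mathcal Y_2:=[t_2-g,t_2+g],\qquad\mathcal Y_3:=[t_3-g,\infty)
\end{equation*}
are at least $g$ apart, and each has positive probability under every $F_a$.

\begin{lemma}\label{lem:cells}
Under every law in a multi-point GLM, and for every $\gamma'\in\Gamma$,
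\begin{equation*}
\max_{j\in[3]}\big|\Prob(Y\in\mathcal Y_j)-F_{\gamma'}(\mathcal Y_j)\big|\gtrsim\min\{\|\beta\|_2^2,1\}.
\end{equation*}
\end{lemma}

The reason is that the density of $Y$ with respect to $F_{\gamma'}$ is an average of exponential functions. For $\beta\ne0$ it is therefore strictly convex, and so it cannot have average one on each of three separated intervals.

\subsection{The private test}
Let $\widehat p_j$ be the fraction of responses that fall in $\mathcal Y_j$. Let $\mathcal A\subseteq(\R^d\times\R)^n$ be the set of datasets such that, for all $K\subseteq[n]$ with $|K|\le k$ and all non-empty $S\subseteq[d]$,
\begin{align}
Z_{I\setminus K}^\top Z_{J\setminus K}&\le C_0\ell n^2\alpha_d^2,\label{eq:A1}\\
\|\Pi_SZ_{I\setminus K}\|_2&\le C_0\ell^{1/2}n\omega_{|S|},\label{eq:A2}
\end{align}
and, for a multi-point GLM only,
\begin{equation}\label{eq:A3}
\max_{j\in[3]}|\widehat p_j-F_{\gamma'}(\mathcal Y_j)|\le4/\sqrt n\quad\text{for some }\gamma'\in\Gamma.
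\end{equation}
Our test is\footnote{The distance is measurable. The set $\mathcal A$ is the intersection of a closed set with a finite union of products of intervals, so it is $\sigma$-compact. Its coordinate projections are then $\sigma$-compact, and each set $\{\Ham(\cdot,\mathcal A)\le j\}$ is a finite union of cylinders over such projections.}
\begin{equation*}
\phi:=\ind\{\Ham(\mathcal D,\mathcal A)+W>k/2\},\qquad W\sim\operatorname{Lap}(1/\epsilon).
\end{equation*}
It is $(\epsilon,0)$-DP, because replacing one record changes the distance to a fixed set by at most one.

\begin{proposition}\label{prop:upper}
Under every null law, $\mathcal D\in\mathcal A$ with probability at least $0.9$. There is a constant $C_1$ such that $\Ham(\mathcal D,\mathcal A)>k$ with probability at least $0.9$ whenever $\|\beta\|_0\le s$ and $\min\{\|\beta\|_2,1\}\ge C_1\ell^{1/2}\varrho_{s,D}$.
\end{proposition}

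The proofs of Lemmas~\ref{lem:mean}--\ref{lem:cells} and Proposition~\ref{prop:upper} are in Appendix~\ref{app:upper}. Since $\Prob(W>k/2)=\Prob(W<-k/2)\le e^{-3}/2$, the two errors of $\phi$ sum to at most $0.2+e^{-3}<1/3$. Taking $c_P<\min\{1,R\}/C_1$ gives the upper bound in Theorem~\ref{thm:main}.

\section{Discussion}\label{sec:discussion}
Both halves of the proof treat a private test as a function that is Lipschitz in Hamming distance. The lower bound uses the concentration of such functions, and the upper bound uses the most basic example of one, the distance to a set.

Our argument concerns the minimax rates only. Like the test behind the original theorem, $\phi$ comes with no polynomial-time implementation, and we do not revisit the efficient tests of \citet{hung2026}. Nor do we claim that the factor $\ell^{1/2}$ is sharp. For instance, the sparse test of \citet{hung2026} carries no logarithm on the term $1/(n\epsilon)$, whereas ours does.

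\appendix

\section{Technical details for Section~\ref{sec:lower}}\label{app:lower}

\subsection{Proof of Proposition~\ref{prop:lower}}\label{app:general}
\begin{proof}
Let $\psi(\mathcal D):=\Prob(\phi=1\mid\mathcal D)\in[0,1]$. For neighbouring datasets,
\begin{equation*}
\psi(\mathcal D')\ge e^{-\epsilon}\{\psi(\mathcal D)-\delta\}\ge\psi(\mathcal D)-\epsilon-\delta .
\end{equation*}
Thus $\psi$ is $(\epsilon+\delta)$-Lipschitz in Hamming distance. Coupling $P_0$ and $P_1$ maximally in each record gives \eqref{eq:twopoint}.

For \eqref{eq:mixture}, let $\E_0$ denote expectation under $P_0^{\otimes n}$. Put $\bar\psi:=\psi-\E_0\psi$, $a:=\min\{1,\sqrt n(\epsilon+\delta)\}$ and $M:=1+\chi^2(Q\|P_0^{\otimes n})$. By Jensen's inequality, Cauchy--Schwarz and Lemma~\ref{lem:aux}(a), for $t>0$,
\begin{equation*}
\exp(2t\,\E_Q\bar\psi)\le\big(\E_Qe^{t\bar\psi}\big)^2\le M\,\E_0e^{2t\bar\psi}\le Me^{t^2a^2/2}.
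\end{equation*}
Hence $\E_Q\bar\psi\le(\log M)/(2t)+ta^2/4$, and we minimise over $t$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:null}}\label{app:null}
\begin{proof}
Write $\vartheta_t:=\vartheta(t)$. Take $\kappa\le M_\xi/2$ for linear regression, and take $[-\kappa,\kappa]\subseteq\Gamma$ for a GLM. Decrease $\kappa$ until $\vartheta_t+\vartheta_{t'}-\vartheta_a$ stays in a compact subinterval of $\Theta$ for all $t,t',a\in[-\kappa,\kappa]$. For such arguments, direct integration gives
\begin{equation*}
N_a(t,t'):=\int\frac{\mathrm dF_t}{\mathrm dF_a}\frac{\mathrm dF_{t'}}{\mathrm dF_a}\dint F_a
=\exp\{b(\vartheta_t+\vartheta_{t'}-\vartheta_a)-b(\vartheta_t)-b(\vartheta_{t'})+b(\vartheta_a)\}.
\end{equation*}
When $t'=t$, the exponent is a second difference of the smooth function $b$ with step $\vartheta_t-\vartheta_a$. Therefore
\begin{equation}\label{eq:chi}
\chi^2(F_t\|F_a)=N_a(t,t)-1\lesssim(t-a)^2 .
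\end{equation}
Let $T'$ be an independent copy of $T$. We will use that $\E T^2\le\underline\lambda r^2$ and $\chi^2(Q_u\|P_0)=\E\,\chi^2(F_T\|F^*)$.

\medskip\noindent\underline{Linear regression and two-point GLMs.}
Take $F^*:=\bar F$, so that $\Delta=0$. For linear regression, $\bar F$ is the law of $T+\xi$, which satisfies Assumption~\ref{ass:xi} because $|T|\le M_\xi/2$. For a two-point GLM, the intermediate value theorem, applied to the mass of either support point, gives $\bar F=F_a$ for some $a\in[-\kappa,\kappa]$. In both cases $P_0\in\mathcal P_0$. By convexity of $\chi^2$ in its second argument and \eqref{eq:chi},
\begin{equation*}
\E\,\chi^2(F_T\|\bar F)\le\E\,\chi^2(F_T\|F_{T'})\lesssim\E(T-T')^2\lesssim r^2 .
\end{equation*}

\noindent\underline{Multi-point GLMs.}
Take $F^*:=F_0$. Then $P_0\in\mathcal P_0$, and $\E\,\chi^2(F_T\|F_0)\lesssim r^2$ by \eqref{eq:chi}. The function $N_0$ equals one when either argument is zero. Taking a central second difference in each argument therefore gives, for $0\le t,t'\le\kappa$,
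\begin{equation*}
\sum_{\pm,\pm}N_0(\pm t,\pm t')-4=\int_{-t}^{t}\int_{-t'}^{t'}(t-|x|)(t'-|x'|)\,\partial_x^2\partial_{x'}^2N_0(x,x')\dint x'\dint x\lesssim t^2t'^2,
\end{equation*}
since the mixed derivative is continuous on $[-\kappa,\kappa]^2$. As $T$ and $T'$ are independent and symmetric, $\Delta=\E N_0(T,T')-1\lesssim(\E T^2)^2\lesssim r^4$.
\end{proof}

\subsection{Proof of the lower bound in Theorem~\ref{thm:main}}\label{app:lower-proof}
\begin{proof}
Let $\tau:=\min\{1,\epsilon\sqrt n\}$ and $\Lambda:=\min\{\sqrt D/\tau,s\}$. Then $\bar\varrho:=\max\{\sqrt{\Lambda/n},1/(n\epsilon)\}$ lies between $\varrho_{s,D}/3$ and $\varrho_{s,D}$. Fix $r\in(0,R)$ with $r\le c_0\bar\varrho$, where $c_0$ is a small constant, and let $\phi$ be any $(\epsilon,\delta)$-DP test. We show that its two errors sum to at least $1/2$.

\medskip\noindent\underline{The prior.}
Take $s$ disjoint blocks of $m:=\lfloor d/s\rfloor\ge d/(2s)$ coordinates. Form an $s$-sparse unit vector $u$ by choosing, independently in each block, a uniform coordinate and a uniform value in $\{\pm s^{-1/2}\}$. For an independent copy $u'$, the variable $s\,u^\top u'$ is a sum of $s$ independent terms. Each term takes the values $1$ and $-1$ with probability $1/(2m)$ apiece, and is zero otherwise. Since $\Lambda\le s$ and $\cosh x\le1+x^2$ on $[0,1]$,
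\begin{equation}\label{eq:prior}
\E e^{\Lambda|u^\top u'|}\le2\left\{1+\frac{\cosh(\Lambda/s)-1}{m}\right\}^s\le2e^{2\Lambda^2/d}\le e^{3/\tau^2}.
\end{equation}

\noindent\underline{The clipped model.}
Let $Q:=\E_u[Q_u^{\otimes n}]$ and let $P_0$ be as in Lemma~\ref{lem:null}. We claim that
\begin{equation}\label{eq:advantage}
Q(\phi=1)-P_0^{\otimes n}(\phi=1)\lesssim c_0,
\end{equation}
with an implicit constant that does not depend on $c_0$. If $r\le c_0/(n\epsilon)$, this follows from \eqref{eq:twopoint}, because $\TV(Q_u,P_0)\le\chi^2(Q_u\|P_0)^{1/2}\lesssim r$ for every $u$. Otherwise $nr^2\le c_0^2\Lambda$. With $C$ as in \eqref{eq:overlap} and $Cc_0^2\le1$, Jensen's inequality and \eqref{eq:prior} give
\begin{equation*}
1+\chi^2(Q\|P_0^{\otimes n})=\E_{u,u'}\big(\E_{P_0}[f_uf_{u'}]\big)^n
\le e^{n\Delta}\big(\E e^{\Lambda|u^\top u'|}\big)^{Cc_0^2}\le\exp\big(n\Delta+3Cc_0^2/\tau^2\big).
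\end{equation*}
Here $\Delta=0$ unless the model is a multi-point GLM. In that case $D\le n$, so $n\Delta\lesssim nr^4\le c_0^4\Lambda^2/n\le c_0^4/\tau^2$. The prefactor in \eqref{eq:mixture} is at most $(1+c_\delta)\tau$, and \eqref{eq:advantage} follows.

\medskip\noindent\underline{Removing the clipping.}
Taking $c_P\le1$ gives $r^2\le c_0^2/\ell$. The conditional laws of $Y$ under $P_u$ and $Q_u$ agree unless $|rX^\top u|>\kappa$, so
\begin{equation*}
\TV(P_u^{\otimes n},Q_u^{\otimes n})\le2n\exp\left(-\frac{\kappa^2}{2\underline\lambda r^2}\right)\le2\exp\left(\ell-\frac{\kappa^2\ell}{2\underline\lambda c_0^2}\right).
\end{equation*}
For small $c_0$, this bound and the left-hand side of \eqref{eq:advantage} are both at most $1/4$. Some $u$ then has $P_u^{\otimes n}(\phi=1)-P_0^{\otimes n}(\phi=1)\le1/2$. Since $P_u\in\mathcal P_1(s,r,R)$ and $P_0\in\mathcal P_0$, we conclude that $r^*\ge c_0\varrho_{s,D}/3$.
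\end{proof}

\section{Technical details for Section~\ref{sec:upper}}\label{app:upper}
Two elementary observations are used in the proofs of both Lemma~\ref{lem:mean} and Lemma~\ref{lem:cells}. First, for $x\in\R$, Assumption~\ref{ass:X} gives $\E(x+X^\top\beta)^2\ge x^2+\underline\lambda\|\beta\|_2^2$ and $\E(x+X^\top\beta)^4\lesssim x^4+\|\beta\|_2^4$. The Paley--Zygmund inequality (Lemma~\ref{lem:aux}(c)) then yields
\begin{equation}\label{eq:smallball}
\Prob\big(|x+X^\top\beta|\ge c\|\beta\|_2\big)\ge c\qquad\text{for all }x\in\R,\ \beta\in\R^d .
\end{equation}
Second, suppose that a fixed function $f$ is monotone on $\R$ and has a continuous, non-vanishing derivative on an open interval containing $\Gamma$. The mean value theorem on a compact neighbourhood of $\Gamma$, and monotonicity outside it, give
\begin{equation}\label{eq:monotone}
|f(a)-f(\gamma)|\gtrsim\min\{|a-\gamma|,1\}\qquad\text{for all }a\in\R,\ \gamma\in\Gamma .
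\end{equation}

\subsection{Proof of Lemma~\ref{lem:mean}}
\begin{proof}
Since $|v^\top Z|\le|v^\top X|$, we have $\|Z\|_{\psi_2}\le C_X$, and Lemma~\ref{lem:aux}(d) gives the first claim.

Let $m(t)$ be the mean of $\tanh(Y)$ under the model's response law at $X^\top\beta=t$. We claim that $m$ is monotone and $|m(t)-m(0)|\gtrsim\min\{|t|,1\}$. For linear regression, $m'(t)=\E\operatorname{sech}^2(t+\xi)$ is positive, and it is at least $p_\xi\operatorname{sech}^2(M_\xi+1)$ for $|t|\le1$. For a GLM, the derivative of the mean of $\tanh(Y)$ with respect to the natural parameter is $\cov(Y,\tanh Y)$, which is continuous and positive. Hence \eqref{eq:monotone} applies to $f(a)=\int\tanh\dint F_a$.

As $X$ is centred, $\mu=\E[X\{m(X^\top\beta)-m(0)\}]$, which vanishes when $\beta=0$. Otherwise, by monotonicity and \eqref{eq:smallball},
\begin{equation*}
\|\beta\|_2\|\Pi_S\mu\|_2\ge|\beta^\top\mu|=\E\big[|X^\top\beta|\,|m(X^\top\beta)-m(0)|\big]\gtrsim\|\beta\|_2\min\{\|\beta\|_2,1\}.\qedhere
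\end{equation*}
\end{proof}

\subsection{Proof of Lemma~\ref{lem:delete}}
\begin{proof}
\underline{Fixed index sets.} We use the Gaussian comparison from the usual proof of the Hanson--Wright inequality \citep{rudelson2013}. Let $H,H'\subseteq[n]$ be disjoint and non-empty. The vectors $U:=V_H/(\sigma\sqrt{|H|})$ and $U':=V_{H'}/(\sigma\sqrt{|H'|})$ are independent. By Lemma~\ref{lem:mean}, their moment generating functions are at most that of $G\sim\mathcal N(0,I_d)$, which we take independent of both. For an orthogonal projection $\Pi$ of rank $p$ and $|x|\le1/2$,
\begin{equation*}
\E e^{x^2\|\Pi U\|_2^2/2}=\E e^{xG^\top\Pi U}\le\E e^{x^2\|\Pi G\|_2^2/2}=(1-x^2)^{-p/2}\le e^{x^2p}.
\end{equation*}
In particular, $\E e^{xU^\top U'}\le\E e^{x^2\|U\|_2^2/2}\le e^{x^2d}$. For $t>0$, apply Markov's inequality with $x=1/2$ in the first bound and $x=\pm\min\{\sqrt{t/d},1/2\}$ in the second. This gives
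\begin{align}
\|\Pi V_H\|_2^2&\le\sigma^2|H|(2p+8t)&&\text{with probability at least }1-e^{-t},\label{eq:norm}\\
|V_H^\top V_{H'}|&\le2\sigma^2\sqrt{|H||H'|}\,(\sqrt{dt}+t)&&\text{with probability at least }1-2e^{-t}.\label{eq:inner}
\end{align}
Both bounds are trivial for empty index sets.

\medskip\noindent\underline{Union bound.} There are at most $(n+1)^k\le e^{k\ell}$ subsets of $[n]$ with at most $k$ elements. Apply \eqref{eq:inner}
\begin{itemize}
\item with $t=4\ell$ to the $n+1$ pairs $(I,J)$, $(\{i\},J)$ and $(I,\{j\})$, where $i\in I$ and $j\in J$;
\item with $t=4k\ell$ to the pairs $(I\cap K,J\cap K)$, where $|K|\le k$.
\end{itemize}
Next consider the projections $\Pi_S$ and, if $\mu\ne0$, the projection onto the span of $\mu$. At most $(d+1)^p\le e^{p\ell}$ of them have rank $p$. For each, apply \eqref{eq:norm}
\begin{itemize}
\item with $t=4p\ell$ to $H=I$ and $H=J$;
\item with $t=4(p+k)\ell$ to every $H$ with $|H|\le k$.
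\end{itemize}
The total failure probability is at most $4e^{-3\ell}+3\sum_{p\ge1}e^{-3p\ell}<0.05$, as $\ell>2$.

Suppose that all these bounds hold. Expanding $V_A=V_I-V_{I\cap K}$ and $V_B=V_J-V_{J\cap K}$, and using $k\le n$ and $k\le1+6/\epsilon$, we obtain
\begin{align*}
|V_A^\top V_B|&\le|V_I^\top V_J|+\sum_{i\in I\cap K}|V_{\{i\}}^\top V_J|+\sum_{j\in J\cap K}|V_I^\top V_{\{j\}}|+|V_{I\cap K}^\top V_{J\cap K}|\\
&\lesssim\ell\big(n\sqrt d+k\sqrt{nd}+k^2\big)\lesssim\ell n^2\alpha_d^2 .
\end{align*}
Likewise, each of the listed projections of rank $p$ satisfies
\begin{equation*}
\|\Pi V_A\|_2+\|\Pi V_B\|_2\lesssim\sqrt{np\ell}+\sqrt{k(p+k)\ell}\lesssim\ell^{1/2}(\sqrt{np}+k)\lesssim\ell^{1/2}n\omega_p,
\end{equation*}
which gives the other two claims.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:cells}}
\begin{proof}
Fix $a\in\R$ and put $\zeta:=\vartheta(a)-\vartheta(\gamma')$. The likelihood ratio $L:=\mathrm dF_a/\mathrm dF_{\gamma'}$ is a positive multiple of $e^{\zeta y}$. It exceeds its tangent line at a point $y_2$ by
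\begin{equation*}
L(y)-L(y_2)-L'(y_2)(y-y_2)=L(y)\,q\big(\zeta(y-y_2)\big),
\end{equation*}
where $q(x):=1-(1+x)e^{-x}=\int_0^xte^{-t}\dint t\ge\min\{x^2,1\}/(2e)$ for all $x\in\R$.

Take $y_j\in\mathcal Y_j$ for $j\in[3]$, and let $(c_1,c_2,c_3):=(y_3-y_2,\,y_1-y_3,\,y_2-y_1)$. Then $\sum_jc_jf(y_j)=0$ for every affine function $f$. Applying this to the constant $1$ and to the tangent line, and using $c_1,c_3\ge g$, we find
\begin{equation}\label{eq:threepoint}
\sum_{j=1}^3c_j\{L(y_j)-1\}=\sum_{j\in\{1,3\}}c_jL(y_j)\,q\big(\zeta(y_j-y_2)\big)\gtrsim\min\{\zeta^2,1\}\{L(y_1)+L(y_3)\}.
\end{equation}

Now draw the $y_j$ independently from the conditional laws $F_{\gamma'}(\cdot\mid\mathcal Y_j)$. Then $c_j$ is independent of $y_j$, and $\E L(y_j)=F_a(\mathcal Y_j)/F_{\gamma'}(\mathcal Y_j)$. Since $L$ is monotone with mean one under $F_{\gamma'}$, its conditional mean on one of the half-lines $\mathcal Y_1,\mathcal Y_3$ is at least one. Taking expectations in \eqref{eq:threepoint} and applying \eqref{eq:monotone} to $\vartheta$ gives
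\begin{equation*}
\sum_{j=1}^3w_j\{F_a(\mathcal Y_j)-F_{\gamma'}(\mathcal Y_j)\}\gtrsim\min\{(a-\gamma')^2,1\},\qquad w_j:=\frac{\E c_j}{F_{\gamma'}(\mathcal Y_j)} .
\end{equation*}
The weights $w_j$ do not depend on $a$. They are bounded uniformly over the compact set $\Gamma$, because $\int|y|\dint F_{\gamma'}$ and $F_{\gamma'}(\mathcal Y_j)>0$ are continuous in $\gamma'$. Finally, set $a=\gamma+X^\top\beta$ and average over $X$. The left-hand side becomes $\sum_jw_j\{\Prob(Y\in\mathcal Y_j)-F_{\gamma'}(\mathcal Y_j)\}$, and the right-hand side is $\gtrsim\min\{\|\beta\|_2^2,1\}$ by \eqref{eq:smallball}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:upper}}
\begin{proof}
Let $\mathcal E$ be the event that the bounds of Lemma~\ref{lem:delete} hold and, for a multi-point GLM, that $\max_j|\widehat p_j-\Prob(Y\in\mathcal Y_j)|\le4/\sqrt n$. By Chebyshev's inequality the last condition fails with probability at most $3/64$, so $\Prob(\mathcal E)\ge0.9$.

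\medskip\noindent\underline{Null.} Here $\mu=0$, so $Z_A=V_A$ for every $A$. On $\mathcal E$, conditions \eqref{eq:A1} and \eqref{eq:A2} hold, and \eqref{eq:A3} holds with $\gamma'=\gamma$. Thus $\mathcal D\in\mathcal A$.

\medskip\noindent\underline{Alternative.} Let $\rho:=\min\{\|\beta\|_2,1\}>0$. Suppose that $\mathcal E$ occurs and that $\mathcal D$ agrees with a member of $\mathcal A$ outside a set $K$ of at most $k$ records. It suffices to deduce that $\rho\lesssim\ell^{1/2}\varrho_{s,D}$, since this is impossible when $C_1$ is large.

Put $A:=I\setminus K$ and $B:=J\setminus K$. Both sets have at least $n/3$ elements, as $n\ge12k$. The sums $Z_A$ and $Z_B$ are the same in the two datasets, so $\mathcal D$ satisfies \eqref{eq:A1} and \eqref{eq:A2} for this $K$.

Taking $S=\operatorname{supp}(\beta)$ in \eqref{eq:A2} gives
\begin{equation*}
|A|\,\|\Pi_S\mu\|_2\le\|\Pi_SZ_A\|_2+\|\Pi_SV_A\|_2\le2C_0\ell^{1/2}n\omega_s,
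\end{equation*}
so $\rho\lesssim\ell^{1/2}\omega_s$ by Lemma~\ref{lem:mean}. Next, by \eqref{eq:A1},
\begin{align*}
|A||B|\,\|\mu\|_2^2&=Z_A^\top Z_B-V_A^\top V_B-|A|\,\mu^\top V_B-|B|\,\mu^\top V_A\\
&\le2C_0\ell n^2\alpha_d^2+C_0\ell^{1/2}n^2\omega_1\|\mu\|_2 .
\end{align*}
Since $\omega_1\le\alpha_d$, this implies $\rho\lesssim\|\mu\|_2\lesssim\ell^{1/2}\alpha_d$. These two bounds give $\rho\lesssim\ell^{1/2}\varrho_{s,d}$.

For a multi-point GLM, changing $k$ records moves each $\widehat p_j$ by at most $k/n$. Lemma~\ref{lem:cells} and \eqref{eq:A3} then give in addition
\begin{equation*}
\rho^2\lesssim8/\sqrt n+k/n\lesssim\omega_1\le\alpha_n^2 .
\end{equation*}
As $\varrho_{s,d\wedge n}=\min\{\varrho_{s,d},\alpha_n\}$, the proof is complete.
\end{proof}

\section{Auxiliary lemmas}\label{app:aux}
\begin{lemma}[Standard inequalities]\label{lem:aux}\leavevmode
\begin{enumerate}
\item[(a)] \textup{(Hoeffding and McDiarmid; \citealp{boucheron2013}, Lemma~2.2 and the proof of Theorem~6.2.)} Let $\psi$ be a $[0,1]$-valued function of $n$ independent variables that changes by at most $a$ when one variable is changed. Then $\E e^{t(\psi-\E\psi)}\le\exp(t^2\min\{1,na^2\}/8)$ for all $t\in\R$.
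\item[(b)] \textup{\citep{gebelein1941}} Let $G$ and $G'$ be jointly Gaussian and identically distributed, with correlation $\rho$. Then $|\cov(f(G),f(G'))|\le|\rho|\var f(G)$ whenever $\E f(G)^2<\infty$.
\item[(c)] \textup{(Paley--Zygmund.)} If $0<\E V^4<\infty$, then $\Prob(V^2\ge\E V^2/2)\ge(\E V^2)^2/(4\E V^4)$.
\item[(d)] \textup{(\citealp{vershynin2018}, Proposition~2.5.2 and Lemma~2.6.8.)} If a real random variable satisfies $\|V\|_{\psi_2}\le M$, then $\E V^4\le CM^4$ and $\E e^{t(V-\E V)}\le e^{CM^2t^2}$ for all $t\in\R$, where $C$ is an absolute constant.
\end{enumerate}
\end{lemma}

\end{document}
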